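\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Claim,sibling=theorem]{claim}
\declaretheorem[name=Definition,style=definition,sibling=theorem]{definition}
\declaretheorem[name=Remark,style=remark,sibling=theorem]{remark}

\title{Hyperbolic Handlebody Complements from Heegaard Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every compact, connected, orientable 3-manifold
contains a handlebody of any prescribed genus $n\geq 2$ whose exterior is
hyperbolic with totally geodesic boundary. The handlebody is a thickened
subsurface of a Heegaard surface, put in position by a few Dehn twists.
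\end{abstract}

\maketitle

\section{Introduction}

Call a compact 3-manifold \emph{tg-hyperbolic} if, once its boundary spheres are
filled with balls and its boundary tori are deleted, it carries a complete
hyperbolic metric of finite volume in which the remaining boundary is totally
geodesic. All 3-manifolds here are connected. The \emph{exterior} of a
handlebody in a 3-manifold is the closure of its complement.

Myers \cite{Myers82} found a knot with tg-hyperbolic exterior in every compact
orientable 3-manifold. Adams, Gomez-Paz, Kang, Krause, Li, Marple and Tan
\cite{Adams} obtained the analogous statement in higher genus. We give a simpler
proof of their theorem.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $M$ be a compact orientable 3-manifold, possibly with boundary. For every
$n\geq 2$, some handlebody of genus $n$ in the interior of $M$ has tg-hyperbolic
exterior.
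\end{restatable}

A few more lines cover $n=1$ (Remark \ref{rem:knots}). So we also recover Myers'
theorem and the corollary drawn in \cite{Adams}.

\begin{restatable}{corollary}{maincor}\label{cor:main}
Let $M$ be a compact orientable 3-manifold and let $n_1,\dots,n_r$ be positive
integers, with $r\geq1$. There are disjoint handlebodies in $M$ of genera
$n_1,\dots,n_r$ whose union has tg-hyperbolic exterior.
\end{restatable}

Like the earlier proofs, ours uses Thurston's hyperbolization theorem to reduce
the problem to excluding essential spheres, disks, annuli and tori. The proof in
\cite{Adams} starts from Myers' special handle decompositions, his analysis of
their 2- and 3-handles, and his results on the true lover's tangle. It adds a new
graph tangle, which is studied through five computations in a free group. Theorem
\ref{thm:main} can also be deduced from Myers' later theorem on excellent
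1-manifolds \cite{Myers93}, by drilling an arc out of the exterior of a handlebody
of genus $n-1$. That deduction leaves the work to \cite{Myers93}, which again
rests on handle decompositions and specially built tangles.

Our argument needs no tangles, no group computations and none of Myers' results.
On a Heegaard surface $\Sigma$ we find a curve $\gamma$ that fills $\Sigma$
together with the boundary of any compressing disk. We then thicken a planar
subsurface of $\Sigma$ with $n+1$ boundary circles, one of which is $\gamma$.

Heegaard surfaces have been used in this spirit for knots. Minsky, Moriah and
Schleimer \cite{MMS} and Campisi and Rathbun \cite{CR} use train tracks and
pseudo-Anosov maps to find knots in closed manifolds whose exteriors have
splittings of high distance. The existence of $\gamma$ is also known: Lustig and
Moriah \cite{LM} show, by measure theory on the space of laminations, that curves
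far from the disk set of a handlebody are generic. Here we get $\gamma$ directly
from one textbook inequality for Dehn twists.

Section \ref{sec:prelim} lists the standard facts that we use. In Section
\ref{sec:calc} we construct $\gamma$, and in Section \ref{sec:proof} we show that
the exterior of the thickened subsurface is simple.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
Consider properly embedded surfaces in a compact orientable 3-manifold $X$. A
sphere is \emph{essential} if it bounds no ball. A disk is \emph{essential} if
its boundary bounds no disk in $\partial X$. An annulus or torus is
\emph{essential} if it is incompressible (equivalently, $\pi_1$-injective) and
not boundary-parallel. If there is no essential surface of these four kinds, $X$
is \emph{simple}.
\end{definition}

\begin{theorem}[Thurston \cite{Thurston}]\label{thm:thurston}
A compact orientable simple 3-manifold with nonempty boundary, other than a ball,
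is tg-hyperbolic.
\end{theorem}

A compact orientable 3-manifold $M$ without boundary spheres has a \emph{Heegaard
splitting} $M=V\cup_\Sigma W$. Here $\Sigma$ is a closed connected surface, and
$V$ and $W$ are \emph{compression bodies}: each is a handlebody, or is made by
attaching 1-handles to a collar of some components of $\partial M$. A
\emph{meridian} of $V$ is an essential simple closed curve on $\Sigma$ that bounds
a disk in $V$. By stabilizing, we can make the genus of $\Sigma$ as large as we
like. We always assume that the genus is at least $3$ and that both sides have
meridians.

We use two standard facts.

\begin{itemize}
\item[(F1)] A compression body $V$ is irreducible, $V\cap\partial M$ is
incompressible in $V$, and an incompressible annulus or torus in $V$ that misses
$\Sigma$ is parallel into $\partial M$. (Isotope it off the 1-handles and apply
\cite[Corollary 3.2]{Waldhausen}.)

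\item[(F2)] In an irreducible orientable 3-manifold, boundary-compressing an
essential annulus gives an essential disk, which can be pushed off the annulus.
(If the disk cut off a ball, the annulus would lie in that ball or be
boundary-parallel.)
\end{itemize}

\begin{lemma}\label{lem:annulus}
An essential annulus $A$ in $V$ is disjoint from some meridian of $V$.
\end{lemma}

\begin{proof}
Choose an essential disk $D$ that meets $A$ in as few components as possible. A
circle or inessential arc of $A\cap D$ in $A$ would let us surger $D$ along an
innermost or outermost disk of $A$ and lower this number. So either $D$ misses
$A$, or an outermost arc in $D$ gives a boundary-compression of $A$. In the
second case apply (F2).
\end{proof}

A \emph{curve} is an essential simple closed curve on $\Sigma$, taken up to
isotopy, and $i(x,y)$ denotes geometric intersection number. Two curves
\emph{fill} if every curve has positive intersection number with at least one of
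them. Equivalently, in minimal position they cut $\Sigma$ into disks. We write
$T_c$ for the left Dehn twist about $c$.

\begin{lemma}[{\cite[Proposition 3.4]{FM}}]\label{lem:twist}
Let $c_1,\dots,c_r$ be disjoint curves and let $T=T_{c_1}\cdots T_{c_r}$. For all
curves $x,y$ and all $k\geq1$,
\[
\Bigl|\,i(T^k(x),y)-k\sum_j i(x,c_j)\,i(c_j,y)\Bigr|\leq i(x,y).
\]
\end{lemma}

\section{Intersection Number Calculations}\label{sec:calc}

The goal of this section is the following.

\begin{proposition}\label{prop:curve}
There is a curve $\gamma$ on $\Sigma$ such that $\gamma$ and $m$ fill for every
meridian $m$ of $V$ or of $W$.
\end{proposition}

Gluing handlebodies to $\partial M$ can only add meridians. So in this section we
assume that $V$ and $W$ are handlebodies.

\begin{definition}
Let $P$ be a pants decomposition of $\Sigma$. A curve $x$ is \emph{$P$-seamed} if
\[
i(x,p)<i(x,q)+i(x,r)
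\]
whenever $p,q,r$ are the three boundary circles, in any order, of one of the pairs
of pants. Adding two of these inequalities shows that $i(x,p)>0$ for all $p\in P$.
\end{definition}

These are Kobayashi's curves of full type \cite{Kobayashi}, called 1-seamed in
\cite{Yoshizawa}. The first two claims are versions of familiar facts about them;
compare \cite{Hempel,Yoshizawa}.

\begin{claim}\label{claim:seamed}
For every $P$ there is a $P$-seamed curve. If $P$ consists of meridians of a
handlebody, then $i(x,m)>0$ for every $P$-seamed curve $x$ and every meridian $m$
of that handlebody. In particular, $x$ is not one of its meridians.
\end{claim}

\begin{proof}
In each pair of pants draw three disjoint arcs, one between each two boundary
circles. Join them up by two strands across a thin annulus about each $p\in P$,
so as to get as few closed curves as possible. The two strands in an annulus
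belong to the same closed curve, since otherwise a half twist there would merge
two curves. As $\Sigma$ is connected, there is just one curve. It forms no bigon
with $P$, so it has intersection number $2$ with each $p\in P$ and is $P$-seamed.

Now suppose that $x$ is $P$-seamed and $i(x,m)=0$. Draw $x$ and $m$ disjointly and
in minimal position with $P$. Since $m\notin P$, it crosses $P$. Intersect a disk
bounded by $m$ with disjoint disks bounded by $P$. An outermost arc in the first
disk cuts off an arc of $m$ that lies in one pair of pants, has both ends on one
boundary circle $p$, and separates the other two circles $q$ and $r$. In this pair
of pants, every arc of $x$ that starts on $q$ or $r$ must end on $p$. So
$i(x,p)\geq i(x,q)+i(x,r)$, a contradiction.
\end{proof}

\begin{claim}\label{claim:twist}
Let $a$ be $P$-seamed. Suppose that $i(y,a)>0$ and that $i(y,p)\leq C\,i(y,a)$ for
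all $p\in P$. Then $T_a^k(y)$ is $P$-seamed for every $k>3C$.
\end{claim}

\begin{proof}
By Lemma \ref{lem:twist}, the ratio $i(T_a^k(y),p)/i(y,a)$ is within $C$ of
$k\,i(a,p)$. The numbers $k\,i(a,p)$ satisfy each required inequality with a
margin of at least $k$.
\end{proof}

Next we deal with both sides of $\Sigma$ at once. The twist about a meridian used
here is the idea behind Masur's theorem that the limit set of a handlebody has
empty interior \cite{Masur}.

\begin{claim}\label{claim:both}
There are pants decompositions $P$ and $P'$ such that some curve is seamed for
both, but no meridian of $V$ or $W$ is seamed for both.
\end{claim}

\begin{proof}
Let $P$ consist of meridians of $V$. By Claim \ref{claim:seamed}, $P$-seamed
curves exist and none is a meridian of $V$. If none is a meridian of $W$ either,
take $P'=P$.

Otherwise let $m$ be a $P$-seamed meridian of $W$. Choose a pants decomposition
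$P_0$ by meridians of $W$, and a $P_0$-seamed curve $y$. Then $i(y,m)>0$ by Claim
\ref{claim:seamed}, so $T_m^k(y)$ is $P$-seamed for large $k$ by Claim
\ref{claim:twist}. It is also seamed for $P'=T_m^k(P_0)$. Since $T_m$ extends over
$W$, the curves of $P'$ are meridians of $W$. Hence no meridian of $W$ is
$P'$-seamed.
\end{proof}

The last step compares intersection numbers with two fixed curves, as in the
ping-pong argument for Dehn twists \cite[Chapter 3]{FM}.

\begin{proof}[Proof of Proposition \ref{prop:curve}]
Take $P$ and $P'$ from Claim \ref{claim:both}, and a curve $a$ seamed for both.
Let $b$ be the image of $a$ under $\prod_{p\in P}T_p$. For a curve $x$, put
\[
|x|=i(x,a)+i(x,b).
\]
If $x\in P$, then $|x|\geq i(x,a)>0$. If $x\notin P$, then Lemma \ref{lem:twist}
gives $|x|\geq\sum_{p\in P}i(a,p)\,i(p,x)>0$. So $a$ and $b$ fill, and they cut
$\Sigma$ into disks. Any curve $x$ can be drawn as a union of $|x|$ chords of
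these disks. Two chords cross at most once, so
\begin{equation}\label{eq:chords}
i(x,y)\leq |x|\,|y|\qquad\text{for all curves $x$ and $y$.}
\end{equation}
Let $C=2\max\{|p| : p\in P\cup P'\}$, fix $k>3C$, and set
\[
\gamma=T_a^k\,T_b^2(a).
\]

Suppose that some curve $z$ is disjoint from both $\gamma$ and a meridian $m$.
Write $z=T_a^kT_b^2(x)$ and $m=T_a^k(y)$. Then $i(x,a)=0$, so $i(x,b)=|x|$. Also
$i(T_b^2(x),y)=0$, so Lemma \ref{lem:twist} and \eqref{eq:chords} give
\[
2\,|x|\,i(y,b)\leq i(x,y)\leq |x|\,|y|.
\]
Thus $i(y,b)\leq |y|/2$, which means that $i(y,a)\geq |y|/2>0$. By
\eqref{eq:chords} again,
\[
i(y,p)\leq |y|\,|p|\leq C\,i(y,a)\qquad\text{for all }p\in P\cup P'.
\]
By Claim \ref{claim:twist}, the meridian $m=T_a^k(y)$ is seamed for both $P$ and
$P'$. This contradicts Claim \ref{claim:both}.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Fix $n\geq2$, and suppose for now that $\partial M$ contains no spheres. Take a
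Heegaard splitting $M=V\cup_\Sigma W$ of genus $g\geq 2n$, and a curve $\gamma$ as
in Proposition \ref{prop:curve}.

When $\Sigma$ is cut along $\gamma$, some component has genus $h\geq n$. Write
this component as the union of a sphere with $n+1$ holes $S$, having $\gamma$ as
one boundary circle, and a connected surface of genus $h-n+1$ attached along the
other $n$ circles. Let $F=\overline{\Sigma-S}$. No component of $S$ or $F$ is a
disk or an annulus. Therefore
\begin{equation}\label{eq:circles}
\text{the circles of $\partial S$ are essential and pairwise non-parallel in
$\Sigma$.}
\end{equation}
In a bicollar of $\Sigma$, put
\[
H=S\times[-1,1],\qquad X=\overline{M-H}.
\]
Then $H$ is a handlebody of genus $n$. The surface $F$ is properly embedded in $X$
and cuts it into a copy of $V$ and a copy of $W$. We identify these copies with
$V$ and $W$, so that each of the two halves of $\partial H$ is identified with
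$S$.

The next lemma says that $\partial S$ is disk-busting and annulus-busting on both
sides, in the language of \cite{BBL}.

\begin{lemma}\label{lem:busting}
Let $R$ be properly embedded in $V$ or $W$. Suppose that $R$ is a disk whose
boundary crosses $\partial S$ at most four times, or an incompressible annulus
that misses $\partial S$. Then $R$ is parallel to a surface $R'$ in the boundary
of that compression body, with $\partial R'=\partial R$.
\end{lemma}

\begin{proof}
Suppose not. If $R$ is a disk, then by (F1) its boundary is a meridian $m$, and
$i(\gamma,m)\leq4$. Since $\gamma$ and $m$ cut $\Sigma$ into disks, we have
$2-2g\geq 1-i(\gamma,m)\geq-3$. This is false for $g\geq3$.

If $R$ is an annulus, then by (F1) one of its boundary circles lies on $\Sigma$.
This circle is essential and misses $\gamma$. By Lemma \ref{lem:annulus} it also
misses a meridian, contrary to the choice of $\gamma$.
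\end{proof}

What remains is a cut-and-paste argument. It is the case that we need of Myers'
gluing lemma \cite{Myers82}, and we give it in full.

\begin{lemma}\label{lem:simple}
The exterior $X$ is simple.
\end{lemma}

\begin{proof}
Suppose that $Q$ is an essential sphere, disk, annulus or torus in $X$. Isotope
$Q$ to meet $F$ transversely in as few components as possible. Then $F$ cuts $Q$
into \emph{pieces}, each properly embedded in $V$ or $W$. Minimality has the
following consequence.

\begin{itemize}
\item[$(*)$] No piece $R$ that meets $F$ is parallel to a surface
$R'\subset\Sigma$ for which $R'\cap S$ is just a collar of $R\cap S$.
\end{itemize}

Here a collar consists of a half-disk for each arc of $R\cap S$ and an annulus for
each circle, and it is empty if $R\cap S$ is empty. To see $(*)$, note that the
region between $R$ and $R'$ would be a product between $R$ and $R'\cap F$, with
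its side $R'\cap S$ in $\partial X$. Moving $R'\cap F$ across this region to just
beyond $R$ is a proper isotopy of $F$. It removes $R\cap F$ from $Q\cap F$ and
creates no new intersections.

\medskip
\noindent\textbf{Case One:} \emph{Some circle or arc of $Q\cap F$ cuts a disk from
$Q$.}

An innermost such circle, or else an outermost such arc, cuts off a disk piece $R$
whose boundary crosses $\partial S$ zero or two times. Lemma \ref{lem:busting}
gives a parallel disk $R'\subset\Sigma$. By \eqref{eq:circles}, $R'$ contains no
circle of $\partial S$. So either $R'\subset F$, or one arc of $\partial S$ divides
$R'$ into a half-disk in $F$ and a half-disk in $S$. Both contradict $(*)$.

\medskip
\noindent\textbf{Case Two:} \emph{$Q$ is a sphere, disk or torus that misses $F$.}

Then $Q$ lies in $V$ or $W$, and (F1) excludes a sphere or a torus. A disk is
parallel to a disk $R'$ by Lemma \ref{lem:busting}. By \eqref{eq:circles}, $R'$
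lies in $S$ or in $\partial M$. Hence $R'\subset\partial X$, and $Q$ is not
essential.

\medskip
These two cases show that $X$ has no essential sphere or disk. Two cases remain
for annuli and tori.

\medskip
\noindent\textbf{Case Three:} \emph{$Q\cap F$ consists of circles essential in
$Q$, or $Q$ is an annulus that misses $F$.}

Any piece $R$ is an incompressible annulus that misses $\partial S$. Lemma
\ref{lem:busting} gives a parallel annulus $R'$, which contains at most one circle
of $\partial S$ by \eqref{eq:circles}. If $R$ misses $F$, then $R=Q$ and
$R'\subset\partial X$, so $Q$ is boundary-parallel. If $R$ meets $F$, then either
$R'\subset F$, or $R'$ is the union of an annulus in $F$ and an annulus in $S$.
Both contradict $(*)$.

\medskip
\noindent\textbf{Case Four:} \emph{$Q$ is an annulus that meets $F$ in spanning
arcs.}

Any piece $R$ is a rectangle, whose boundary crosses $\partial S$ four times.
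Lemma \ref{lem:busting} gives a parallel disk $R'\subset\Sigma$, which two arcs of
$\partial S$ divide into a band and two half-disks. By $(*)$, the half-disks lie
in $F$. Each is cut from $F$ by an arc of $Q\cap F$, and an outermost arc of
$Q\cap F$ in either one gives a boundary-compression of $Q$. By (F2), $X$ then
contains an essential disk, which we have ruled out.
\end{proof}

\mainthm*

\begin{proof}
Fill the boundary spheres of $M$ with balls, and construct $H$ as above in the
resulting manifold. By Lemma \ref{lem:simple} and Theorem \ref{thm:thurston}, its
exterior $X$ is tg-hyperbolic. After an ambient isotopy, $H$ misses the added
balls. Then $H$ lies in $M$, and filling the boundary spheres of its exterior in
$M$ gives back $X$.
\end{proof}

\begin{remark}\label{rem:knots}
For $n=1$, take $g\geq3$ and let $S$ be an annulus with $\gamma\subset\partial S$.
The two circles of $\partial S$ are now parallel. This affects only Case Three,
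where one more possibility appears: for every piece $R$, the annulus $R'$ contains
$S$ and has its boundary in $F$. The annuli $R'$ that come from pieces in $V$ are
then nested, and so are those that come from $W$. The innermost one on each side is
bounded by the circles of $Q\cap F$ nearest to the two ends of $S$. The two
corresponding pieces therefore make up all of $Q$, and their product regions show
that $Q$ is parallel to the torus $\partial H$. So Theorem \ref{thm:main} holds for
$n=1$ as well.
\end{remark}

\maincor*

\begin{proof}
Choose any disjoint handlebodies of genera $n_1,\dots,n_{r-1}$ in the interior of
$M$. Apply Theorem \ref{thm:main} or Remark \ref{rem:knots}, with $n=n_r$, to the
exterior of their union.
\end{proof}

\end{document}
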